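\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A_{\mathrm f}}
\newcommand{\Hy}{\mathbf H}
\newcommand{\GG}{\mathbf G}
\newcommand{\MM}{\mathbf M}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathfrak d}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Congruence hyperbolic manifolds of small volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

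\begin{abstract}
Belolipetsky and Emery conjectured that the smallest hyperbolic $n$-manifold is noncompact when $n\ne3$. Their proof for arithmetic manifolds of dimension $n\ge30$ omits the compact manifolds defined over $\Q$ by skew-Hermitian forms. We prove the conjecture for all congruence manifolds of sufficiently large dimension, these included, with a ratio of volumes exceeding $1.007^{n^2}$. Without the congruence hypothesis we prove it for all arithmetic manifolds of dimension $n\ge47$, except those coming from four quaternion algebras.
\end{abstract}

\maketitle

\section{Introduction}

All hyperbolic manifolds in this paper are complete, orientable and of finite volume. In dimension three, Dehn filling turns any noncompact hyperbolic manifold into compact ones of smaller volume \cite{Thu}. Belolipetsky and Emery proposed that no other dimension behaves in this way.

\begin{conjecture}[\cite{BE14}]\label{conj}
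If $n\neq3$, every compact hyperbolic $n$-manifold has larger volume than some noncompact one.
\end{conjecture}

For $n=2,4,6$ this follows from the existence of noncompact manifolds with $|\chi|=1$ \cite{RT,ERT}. The main theorem of \cite{BE14} asserts the conjecture for arithmetic manifolds of dimension $n\ge30$. Its proof uses the minimal compact orbifolds of \cite{Bel,BE12}, and it inherits from \cite[Section~2.3]{BE12} the assumption that a cocompact arithmetic lattice has field of definition $k\ne\Q$.

That assumption is correct in even dimensions but not in odd ones. Let $n=2r-1$, and let $D$ be an indefinite quaternion division algebra over $\Q$, of discriminant $\dd$. Take a skew-Hermitian form of rank $r$ over $D$ which corresponds, under $D\otimes\R\cong M_2(\R)$, to a quadratic form of signature $(n,1)$ (see \cite{LM}). An isotropic vector for this form would give a totally isotropic plane in $\R^{n,1}$. So the form is anisotropic, and the associated lattices are cocompact. We call the resulting manifolds \emph{rational quaternionic}. For $n\ge9$ they are exactly the compact arithmetic manifolds with $k=\Q$.

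These manifolds are small. For $n\equiv1\pmod 4$, one of them has precisely the volume of the noncompact manifold built in \cite{BE14} (Proposition~\ref{prop:equal}). Thus \cite{BE14} proves the case $k\ne\Q$, and its manifolds cannot settle the case $k=\Q$.

An arithmetic manifold is \emph{congruence} if its fundamental group contains the image of a congruence subgroup of the ambient spin group. Our result is the following.

\begin{theorem}\label{thm}
There are a constant $n_0$ and noncompact congruence hyperbolic $n$-manifolds $M^n$ with the following property. Let $N$ be a compact arithmetic hyperbolic $n$-manifold with field of definition $k$. Then $\vol(N)>\vol(M^n)$ in each of these cases:
\begin{itemize}
\item[(a)] $k\ne\Q$ and $n\ge23$;
\item[(b)] $k=\Q$, $\dd\notin\{6,10,14,15\}$ and $n\ge47$;
\item[(c)] $N$ is congruence and $n\ge n_0$.
\end{itemize}
For $n\ge n_0$ we have $\vol(N)>1.007^{n^2}\vol(M^n)$ in all three cases.
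\end{theorem}

In particular, \emph{in every sufficiently large dimension the smallest congruence hyperbolic manifold is noncompact}. Part (c) is the main point, and (a) and (b) are by-products of the construction of $M^n$. The theorem falls short of the full arithmetic case of Conjecture~\ref{conj}. In large odd dimensions, the manifolds left open are the noncongruence ones with $\dd\in\{6,10,14,15\}$. The constant $n_0$ is effective but very large, and we have not computed it.

Here is the plan, with volumes measured in the unit $\Omega_n$ of Section~\ref{sec:vol} and lower order factors ignored. The manifolds of \cite{BE14} use the primes $2$ and $3$ to remove torsion and have volume $6^{r^2}$. In Section~\ref{sec:constr} we use a single condition modulo $4$ and obtain $4^{r^2}$. Rational quaternionic orbifolds have volume at least $\dd^{r^2/2}$, which suffices when $\dd>16$ (Section~\ref{sec:ab}). For smaller $\dd$ we must bound from below the cost of removing torsion. Sections~\ref{sec:odd} and~\ref{sec:two} show that a compact subgroup of large measure in a $p$-adic form of $\SO_{2r}$ contains involutions of a prescribed type. In Section~\ref{sec:c} these are assembled into a global involution, which gives the lower bound $(2^{5/4}\sqrt3)^{r^2}=(4.119\ldots)^{r^2}$.

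The hard case is $p=2$, where involutions do not lift from finite quotients. There we adapt Bochert's commutator argument for permutation groups \cite{Boc}. The idea of finding root elements by intersecting a large subgroup with a unipotent radical goes back at least to Kantor \cite{Kan}.

\section{Volumes}\label{sec:vol}

\subsection{}
Let $n\ge9$, and let $\GG$ be a simply connected $\Q$-group with $\GG(\R)\cong\Spin(n,1)$. Its absolute rank $r$ satisfies $n=2r$ or $n=2r-1$. With $m_1,\dots,m_r$ its exponents, put
\[
C_n=\prod_{i=1}^r\frac{m_i!}{(2\pi)^{m_i+1}},\qquad \Omega_n=\vol(S^n)\,C_n .
\]
Let $d_\ell$ be the discriminant of the smallest field over which $\GG$ is an inner form. Prasad's formula \cite{Pra} (see \cite[Section~2]{BE12}) can be stated as follows. There is a Haar measure $\mu_p$ on $\GG(\Q_p)$ that gives each parahoric subgroup $P$ the measure
\begin{equation}\label{eq:mu}
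\mu_p(P)=|d_\ell|_p^{n/2}\,|\MM(\F_p)|\,p^{-(\dim\MM+\dim\mathcal M)/2}.
\end{equation}
Here $\MM$ is the reductive quotient of $P$. The group $\mathcal M$ has the dimension of $\GG$ if $p\nmid d_\ell$, and has type $\mathrm B_{r-1}$ otherwise. Let $\mu=\prod\mu_p$, and for a compact open subgroup $K\subset\GG(\A)$ let $\Lambda_K=\GG(\Q)\cap K$. Then
\begin{equation}\label{eq:vol}
\vol(\Lambda_K\bs\Hy^n)=\begin{cases}\Omega_n/\mu(K)&\text{if }-1\notin K,\\ 2\Omega_n/\mu(K)&\text{if }-1\in K.\end{cases}
\end{equation}

\subsection{}
For the rest of this section $n=2r-1$.

\begin{lemma}\label{lem:local}
Let $r\ge8$.
\begin{itemize}
\item[(i)] The pro-$p$ radical of an Iwahori subgroup has measure at most $p^{1/2-r^2}$. The measure is $p^{-r^2}$ if $p\nmid d_\ell$, for any $r$.
\item[(ii)] A parahoric subgroup has measure at most $1$, and at most $1/4$ if it is not hyperspecial.
\item[(iii)] If $\GG$ comes from a skew-Hermitian form over $D$ and $p\mid\dd$, then every compact subgroup has measure at most $\frac14p^{4-r(r-1)/2}$.
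\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply \eqref{eq:mu} with $\MM$ a torus, of dimension $r$ if $p\nmid d_\ell$ and $r-1$ otherwise. In general \eqref{eq:mu} gives
\[
\mu_p(P)\le(1+1/p)^t\,p^{-(\dim\GG-\dim\MM)/2},
\]
where $t\le r$ is the dimension of the centre of $\MM$. We read off $\MM$ from the local Dynkin diagrams in \cite{Tits}. If $P$ is not hyperspecial, then $\dim\GG-\dim\MM\ge2r-2$, which gives (ii). If $p\mid\dd$, Frobenius interchanges the two ends of the diagram. For maximal $P$ we then have $t\le3$ and $\dim\MM\le r^2$. Since $(1+1/p)^3\le p^4/4$, this gives (iii).
\end{proof}

\subsection{}\label{sec:K}
Let $N=\Gamma\bs\Hy^n$ be rational quaternionic, with group $\GG$. Then $\Gamma\subset\GG^{\rm ad}(\Q)$, and $\Gamma$ normalizes a principal arithmetic subgroup $\GG(\Q)\cap\prod P_p$ \cite[Section~1]{BP}. Let $\widetilde\Gamma$ be the preimage of $\Gamma$ in $\GG(\Q)$. Its closure $K$ in $\GG(\A)$ is an open subgroup of $\prod P_p$. Put $K_p=K\cap\GG(\Q_p)$. If $N$ is congruence, then $\widetilde\Gamma=\Lambda_K$.

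\begin{lemma}\label{lem:lower}
For $r\ge8$ and any prime $q$,
\[
\frac{\vol(N)}{\Omega_n}\ge\frac18\,\dd^{\,r(r-1)/2-4}
\qquad\text{and}\qquad
\frac{\vol(N)}{\Omega_n}\ge\frac1{32\,\mu_q(K_q)}\prod_{p\mid\dd,\ p\ne q}p^{\,r(r-1)/2-4}.
\]
\end{lemma}

\begin{proof}
Let $S$ consist of $2$ and the primes where $P_p$ is not hyperspecial. The quotient of $\Gamma$ by the image of $\widetilde\Gamma$ embeds in $H^1(\Q,Z)$, where $Z$ is the centre of $\GG$. Its classes are unramified at primes outside $S$, because the normalizer of a hyperspecial subgroup in the adjoint group is the group of integral points. As $Z$ is an extension of $\{\pm1\}$ by $\{\pm1\}$, there are at most $4^{|S|+1}$ such classes. Hence $\vol(N)\ge2\Omega_n4^{-|S|-1}/\mu(K)$.

Now $\mu(K)\le\prod\mu_p(P_p)$. Since $K$ has index at least $[P_q:K_q]$ in $\prod P_p$, we also have $\mu(K)\le\mu_q(K_q)\prod_{p\ne q}\mu_p(P_p)$. Apply Lemma~\ref{lem:local}.
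\end{proof}

\subsection{}
The next statement explains why a new construction is needed. It is not used in the proof of Theorem~\ref{thm}.

\begin{proposition}\label{prop:equal}
For $n\equiv1\pmod4$, $n\ge9$, there is a compact congruence manifold with the same volume as the noncompact $n$-manifold of \cite[Section~3]{BE14}.
\end{proposition}

\begin{proof}
The latter is $\Lambda_K\bs\Hy^n$, where $d_\ell=1$ and $K$ is hyperspecial at $p>3$ and is the pro-$p$ radical of an Iwahori subgroup at $p=2,3$. Since $r$ is odd, inner twists of the split group have local invariants in $\Z/4$. A family of local twists is global if the invariants add up to zero \cite[Proposition~2.6]{Kot}. Take $\Spin(n,1)$ at infinity, whose invariant is even, the split group at $p>3$, and odd invariants at $2$ and $3$ that make the sum vanish. The resulting group comes from the algebra with $\dd=6$. Choose $K$ in this group by the same rule. Then $\Lambda_K$ is torsion-free, as it embeds in a pro-$2$ group and in a pro-$3$ group. The two volumes agree by \eqref{eq:vol} and Lemma~\ref{lem:local}(i).
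\end{proof}

\section{Construction of noncompact manifolds}\label{sec:constr}

\subsection{}
The following variant of Minkowski's lemma extends the classical fact that $\Gamma_1(4)\subset\SL_2(\Z)$ is torsion-free.

\begin{lemma}\label{lem:four}
The matrices in $\GL_m(\Z_2)$ that are upper unitriangular modulo $4$ form a torsion-free group.
\end{lemma}

\begin{proof}
This is a pro-$2$ group, so it suffices to consider an element $1+X$ with $X^2=-2X$. For $i<j$ we have
\[
-2X_{ij}\equiv\sum_{i<l<j}X_{il}X_{lj}\pmod4.
\]
By induction on $j-i$, all $X_{ij}$ are even. So $-X/2$ is an integral idempotent which is strictly upper triangular modulo $2$. It is therefore zero.
\end{proof}

\subsection{}
Let $L$ be the even lattice of signature $(n,1)$ that is the orthogonal sum of a hyperbolic plane, copies of $E_8$, and the root lattice $L_0$ of Table~\ref{tab:L}. Put $\GG=\Spin(L\otimes\Q)$.

\begin{table}[ht]
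\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccccccc}
\hline
$n\bmod8$&1&2&3&4&5&6&7&0\\\hline
$L_0$&$0$&$A_1$&$A_2$&$A_1\oplus A_2$&$A_4$&$A_5$&$E_6$&$E_7$\\
$\det L_0$&1&2&3&6&5&6&3&2\\
$\lambda_n$&1&1&$3^{n/2}$&$3^{n/2}+1$&$5^{n/2}$&$3^{n/2}+1$&$3^{n/2}$&1\\\hline
\end{tabular}
\medskip
\caption{The lattices $L_0$ and the factors $\lambda_n$}\label{tab:L}
\end{table}

The determinant of $L$ is odd when the rank is even, and twice an odd number when the rank is odd. Hence $\Spin(L)$ is a reductive group scheme over $\Z_2$, and it has a Borel subgroup. The unipotent radical $\mathbf U$ of that subgroup acts on $L\otimes\Z_2$ by upper unitriangular matrices in a suitable basis. Let $K_2\subset\Spin(L)(\Z_2)$ be the preimage of $\mathbf U(\Z/4)$. For odd $p$ let $K_p$ be the stabilizer of $L\otimes\Z_p$. Put $K=\prod K_p$ and $M^n=\Lambda_K\bs\Hy^n$.

\begin{proposition}\label{prop:M}
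$M^n$ is a noncompact congruence manifold, and
\[
\vol(M^n)<\sqrt2\;\lambda_n\,4^{\lfloor(n+1)^2/4\rfloor}\,\Omega_n .
\]
\end{proposition}

\begin{proof}
The image of $\Lambda_K$ in $\SO(L)$ is torsion-free by Lemma~\ref{lem:four}, and the quotient is noncompact because $L$ is isotropic. Also $-1\notin K_2$, since $-1$ reduces modulo $4$ to a nontrivial element of a maximal torus. We have $\mu_2(K_2)=4^{\dim\mathbf U-\dim\GG}$, and $\dim\GG-\dim\mathbf U=\lfloor(n+1)^2/4\rfloor$.

For odd $p\nmid\det L$ the group $K_p$ is hyperspecial. For odd $p\mid\det L$ its reductive quotient has type $\mathrm B_{r-1}$ if $n$ is odd and type $\mathrm D_r$ if $n$ is even. So \eqref{eq:mu} gives
\[
\prod_{p>2}\mu_p(K_p)^{-1}\le\lambda_n\prod_{p>2}(1-p^{-3})^{-1}\prod_{j\ge1}(1-p^{-2j})^{-1}<\sqrt2\,\lambda_n .
\]
The bound follows from \eqref{eq:vol}.
\end{proof}

\section{Proof of Theorem \ref{thm} in cases (a) and (b)}\label{sec:ab}

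\subsection{}
Let $O^n$ be the smallest orientable arithmetic orbifold with $k\ne\Q$. It is determined in \cite{Bel} and \cite[Theorem~1]{BE12}, and its volume is recalled in \cite[Section~4]{BE14}. Dropping factors that are at least $1$, we get
\[
\frac{\vol(O^n)}{\Omega_n}>\begin{cases}2\cdot5^{r^2+r/2}\,C_n&\text{if }n=2r,\\ 5^{r^2-r/2}\,11^{r-1/2}\,C_n&\text{if }n=2r-1.\end{cases}
\]
We compare this with Proposition~\ref{prop:M}. For $n\ge25$ we replace $\lambda_n$ by the upper bound $5^{n/2}$ ($n$ odd) or $2\cdot3^{n/2}$ ($n$ even). The first values are as follows.
\[
\begin{array}{c|cccc}
\hline
n&23&24&25&26\\\hline
\log_2(\vol(O^n)/\Omega_n)>&312.4&318.9&384.5&392.9\\
\log_2(\vol(M^n)/\Omega_n)<&306.8&312.5&367.6&386.2\\\hline
\end{array}
\]
For $n\ge25$, passing from $n$ to $n+2$ multiplies the ratio of the two bounds by at least $n!\,(5/8\pi)^{n+2}>1$. This proves (a), and shows that the ratio grows faster than $c^{n^2}$ for every $c$.

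\subsection{}
In case (b) we have $n=2r-1$. The discriminant $\dd$ is a product of a positive even number of distinct primes, so $\dd\ge21$. Lemma~\ref{lem:lower} and Proposition~\ref{prop:M} give:
\[
\begin{array}{c|cccc}
\hline
n&47&49&51&53\\\hline
\log_2(\vol(N)/\Omega_n)>&1191.7&1297.1&1406.9&1521.1\\
\log_2(\vol(M^n)/\Omega_n)<&1189.8&1250.5&1393.0&1520.1\\\hline
\end{array}
\]
For $n\ge53$ use $\lambda_n\le5^{n/2}$. Passing from $r$ to $r+1$ raises the first row by more than $4.39r$ and the second by less than $4r+4.33$. This proves (b), with a ratio at least $(\sqrt{21}/4)^{r^2-O(r)}$.

\section{Involutions at odd primes}\label{sec:odd}

\subsection{}\label{sec:rich}
Let $\GG$ be the spin group of a skew-Hermitian form of rank $r$ over $D$, and fix a prime $p$. By Morita equivalence, $\GG$ is over $\Q_p$ the spin group of a right $\Delta$-space $V$ with a form $h$, of one of two kinds:
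\begin{itemize}
\item $p\nmid\dd$: here $\Delta=\Q_p$, $h$ is symmetric, $\dim V=2r$, and we put $\eps=1$, $\delta=1$;
\item $p\mid\dd$: here $\Delta=D\otimes\Q_p$, $h$ is skew-Hermitian, $\dim V=r$, and we put $\eps=-1$, $\delta=4$.
\end{itemize}
The form is linear in the second variable, and $h(w',w)=\eps\,\overline{h(w,w')}$. We write $\SO(V)$ for the group of $\Q_p$-points of the connected isometry group, and transport $\mu_p$ to it by the spin covering.

The \emph{size} of a subspace is $\sqrt\delta$ times its dimension. The \emph{support} of an involution is its $(-1)$-eigenspace. Fix $s_0=8\cdot8!$. A subgroup of $\SO(V)$ is \emph{rich} if it contains three involutions whose supports are mutually orthogonal hyperbolic subspaces of size $s_0$.

We use two consequences of the classification of forms over local fields \cite[Chapters 6 and 10]{Sch}. The sum of eight copies of any form is hyperbolic. For odd $p$ there are at most $32$ isometry classes of nonzero spaces of dimension at most $4$.

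\begin{proposition}\label{prop:odd}
There is an absolute constant $C$ such that, for $p$ odd, a compact open subgroup $H\subset\SO(V)$ that is not rich satisfies $\mu_p(H)\le p^{-r^2+Cr}$.
\end{proposition}

\subsection{}
The proof reduces to finite groups. Write $|\mathsf G|_p$ for the $p$-part of the order of $\mathsf G$.

\begin{lemma}\label{lem:finite}
Let $p$ be odd. Let $\mathsf G$ be a product of at most two orthogonal or unitary groups of spaces over $\F_p$ or $\F_{p^2}$, of total dimension $m$. If $\mathsf H\subset\mathsf G$ contains no involution with support of dimension at most $4$, then $|\mathsf H|\le p^{C(m+1)}|\mathsf G|_p$ with $C$ absolute.
\end{lemma}

\begin{proof}
We prove this for a wider class of groups $\mathsf G$, allowing also factors $\GL(W_i)$. Such a factor contributes $\dim W_i$ to $m$, and it acts on $W_i\oplus W_i^*$ when supports are measured. We induct on $|\mathsf G|$. If a subgroup of $\mathsf H$ lies in $\mathsf U\rtimes\mathsf G'$ with $\mathsf U$ a $p$-group, then its image in $\mathsf G'$ again satisfies the hypothesis. Indeed, an involution in the image lifts to an involution that is conjugate to it under $\mathsf U$.

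Suppose first that $O_p(\mathsf H)\ne1$. In some factor the fixed space $F$ of $O_p(\mathsf H)$ is a proper nonzero subspace. So $\mathsf H$ preserves $F$ if the factor is linear, and the nonzero totally isotropic space $F\cap F^\perp$ otherwise. The stabilizer of this subspace is $\mathsf U\rtimes\mathsf G'$, with $|\mathsf G|_p=|\mathsf U||\mathsf G'|_p$ and $m'\le m$. Induction applies.

Now suppose that $O_p(\mathsf H)=1$. We claim that $\mathsf H$ has no element $x\ne1$ with $(x-1)^2=0$ and $x-1$ of rank at most $2$. Otherwise, by the Baer--Suzuki theorem, $x$ and some conjugate $y$ generate a group that is not a $p$-group. Since both have quadratic minimal polynomial, this group has even order \cite[Section~3.8]{Gor}. An involution in it has support in $\operatorname{im}(x-1)+\operatorname{im}(y-1)$, a contradiction.

Choose a nonzero vector $v$ in a linear factor, or a nonzero isotropic vector in another factor. If there is none, then $|\mathsf G|\le p^C$. The stabilizer of $v$ is $\mathsf U\rtimes\mathsf G'$, with $|\mathsf G|_p=|\mathsf U||\mathsf G'|_p$ and $m'<m$. The orbit of $v$ has at most $p^4|\mathsf U|$ elements.

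In the linear case the claim gives $\mathsf H\cap\mathsf U=1$. In the other cases it shows that $\mathsf H\cap\mathsf U$ embeds in $v^\perp/v$ as an $\F_p$-subspace without nonzero isotropic vectors. By the Chevalley--Warning theorem, $|\mathsf H\cap\mathsf U|\le p^4$. So $|\mathsf H|\le p^8|\mathsf U||\mathsf H'|$, where $\mathsf H'$ is the image in $\mathsf G'$ of the stabilizer of $v$ in $\mathsf H$. Induction applies again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
The group $H$ fixes a vertex of the building, or the midpoint of an edge, and so preserves a lattice $L$ with $\pi L^\#\subset L\subset L^\#$. Here $\pi$ is a uniformizer of $\Delta$ and $L^\#$ is the dual lattice. The action on $L/\pi L^\#\oplus L^\#/L$ has pro-$p$ kernel, and maps $H$ onto a subgroup $\mathsf H$ of a group $\mathsf G$ as in Lemma~\ref{lem:finite}. The preimage of a Sylow $p$-subgroup of $\mathsf G$ is the pro-$p$ radical of an Iwahori subgroup. By Lemma~\ref{lem:local}(i),
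\[
\mu_p(H)\le p^{1/2-r^2}\,|\mathsf H|/|\mathsf G|_p .
\]

If $\mathsf H$ has an involution with support of dimension at most $4$, pass to the subgroup fixing that support pointwise, and repeat. Each step has index $p^{O(r)}$. If the process stops within $96s_0$ steps, Lemma~\ref{lem:finite} gives the required bound.

Otherwise we obtain $96s_0$ commuting involutions with orthogonal supports. The $2$-group they generate lifts to $H$. The lifts have orthogonal supports of dimension at most $4$, and $3s_0$ of these supports are isometric. Their size divides $8!$, so suitable products of the lifts show that $H$ is rich.
\end{proof}

\section{Involutions at the prime 2}\label{sec:two}

\subsection{}
We keep the notation of Section~\ref{sec:rich}, with $p=2$.

\begin{proposition}\label{prop:two}
Let $\eta>0$ and let $r$ be large in terms of $\eta$. A compact open subgroup $H\subset\SO(V)$ that is not rich satisfies
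\[
\mu_2(H)\le\begin{cases}2^{-(1-\eta)r^2}&\text{if }\delta=1,\\2^{-(5/4-\eta)r^2}&\text{if }\delta=4.\end{cases}
\]
\end{proposition}

Let $\OO$ be the maximal order of $\Delta$, and $v$ the valuation with $v(2)=1$. Put $d=2$ if $\delta=1$ and $d=3/2$ if $\delta=4$. Put $k_0=3s_0/4$. As $H$ is not rich, it does not contain $k_0$ involutions whose supports are mutually orthogonal hyperbolic spaces of dimension $4$.

We fix a large integer $R$. Constants in $O(\cdot)$ are absolute, and those in $O_R(\cdot)$ may depend on $R$. We write $\Fix(F)$ for the pointwise stabilizer of a set $F$.

\subsection{}
We begin with a reduction. By \cite{BT}, there is a decomposition $V=V_0\perp(W\oplus W')$, where $\dim V_0\le4$ and $W,W'$ are totally isotropic with dual bases $(e_i),(f_i)$, such that $H$ preserves a norm
\[
\omega\Big(w_0+\sum e_ia_i+\sum f_ib_i\Big)=\min_i\{\omega(w_0),\ v(a_i)+\rho_i,\ v(b_i)-\rho_i\}.
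\]
It satisfies $v(h(w,w'))\ge\omega(w)+\omega(w')$, and we may take $0\le\rho_i<1$. Let $\cP$ be the stabilizer of $\omega$. Let $\cP_2$ be the normal subgroup of those $g$ with $\omega(gw-w)\ge\omega(w)+2$ for all $w$. It has index $2^{O(r^2)}$.

Let $V^\flat$ be spanned by all but $O_R(1)$ of the pairs $e_i,f_i$. Then $H^\flat=H\cap\SO(V^\flat)$ is not rich, and $[\cP^\flat:H^\flat]\le[\cP:H]$. By \eqref{eq:mu}, the measures of $\cP$ and $\cP^\flat$ in their respective groups differ by a factor $2^{O_R(r)}$, since the dimensions involved change by $O_R(r)$. So we may replace $(V,H)$ by $(V^\flat,H^\flat)$. We keep the original meaning of $r$.

Thus we may assume that $V_0=0$ and $\dim W=m=Rs$, where $m=r/\sqrt\delta+O_R(1)$. Divide $\{1,\dots,m\}$ into consecutive intervals $I_1,\dots,I_R$ of length $s$. Let $B_a$ be the span of the $e_i$ with $i\in I_a$, and put $H_a=H\cap\Fix(B_1+\dots+B_{a-1})$.

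\begin{lemma}\label{lem:stable}
We may assume the following. For every $a$ and every set $F$ of at most $48k_0R$ vectors, the image of $H_a\cap\Fix(F)$ in $\cP/\cP_2$ has index at most $2^{r^2/R^2}$ in the image of $H_a$.
\end{lemma}

\begin{proof}
Suppose this fails for some $F$. Every subspace of $B_b$ has a complement that splits the norm. So we can write $B_b=B_b^\flat\oplus B_b^\sharp$, splitting the norm, in such a way that $\dim B_b^\sharp=2|F|$, the $B_b$-components of $F$ lie in $B_b^\sharp$, and $F\perp B_b^\flat$. After a change of basis in each block, the $B_b^\flat$ and their duals span a space $V^\flat\perp F$ as above.

On passing to $V^\flat$, each $H_b$ is replaced by a subgroup of $H_b\cap\Fix(F)$. Hence the product of the orders of the images of $H_1,\dots,H_R$ drops by a factor of at least $2^{r^2/R^2}$. This can happen only $O(R^3)$ times.
\end{proof}

\subsection{}
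Next we express the measure through a chain of stabilizers. Let $W_i$ be the span of $e_1,\dots,e_i$, and let $G_i=\Fix(W_{i-1})\subset\SO(V)$. The group $U=G_{m+1}$ is an additive group of $m\times m$ matrices. On $U$ and on coordinate subspaces we use the Haar measure $\vol$ for which the integral points have measure $1$.

The orbit $G_ie_i$ is open in the cone $h(w,w)=0$ in $W_{i-1}^\perp$. It carries the invariant Leray measure $\nu_i$, the quotient of $\vol$ by the equation of the cone. For a compact open subgroup $A$ put
\[
\mu'(A)=\vol(A\cap U)\prod_{i=1}^m\nu_i\big((A\cap G_i)e_i\big).
\]
For $A_1\subset A_2$, the orbit--stabilizer theorem gives $\mu'(A_2)/\mu'(A_1)=[A_2:A_1]$. So $\mu'$ is a Haar measure.

To compare it with $\mu_2$, let $A_0$ be the stabilizer of the $\OO$-lattice spanned by the $e_i$ and $f_i$. Using diagonal matrices and the integral unipotent elements fixing $f_i$, one sees that $(A_0\cap G_i)e_i$ contains every integral point of the cone whose $e_i$-coordinate is a unit. Hence $\mu'(A_0)\ge2^{-O(r)}$. By Lemma~\ref{lem:local}, $\mu_2(A_0)$ is $O(1)$ if $\delta=1$, and at most $2^{-r^2/2+O_R(r)}$ if $\delta=4$. Moreover $\delta dm^2/2$ equals $r^2+O_R(r)$ in the first case and $\frac34r^2+O_R(r)$ in the second. So Proposition~\ref{prop:two} follows, with $R$ large, from
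\begin{equation}\label{eq:goal}
\log_2\mu'(H)\le-\tfrac12\,\delta\,d\,m^2+O(r^2/R)+O_R(r).
\end{equation}

\subsection{}
We now find elements of small rank in $H$. If $x$ and $z$ span a totally isotropic subspace, the map
\[
E(x,z):\ w\longmapsto w+x\,h(z,w)-\eps\,z\,h(x,w)
\]
lies in $\SO(V)$. It is $\Z_2$-bilinear in $(x,z)$ as long as all vectors stay in one totally isotropic subspace, and $gE(x,z)g^{-1}=E(gx,gz)$. Let $U^j=U\cap\Fix(f_{j+1},\dots,f_m)$, and define $\Z_2$-modules
\begin{align*}
X_j&=\{yf_j-f_j:\ y\in H\cap U^j\}\cap W_{j-1},\\
Z_j&=\{z\in W:\ \omega(z)\ge\rho_j,\ \ E(x,z)\in H\text{ for all }x\in X_j\}.
\end{align*}
Vectors of $X_j$ have $\omega\ge-\rho_j$, so $h(gz,x)\in\OO$ for $x\in X_j$, $z\in Z_j$ and $g\in\cP$. Filtering $U$ by the $U^j$, and bounding the diagonal entries trivially, we get
\begin{equation}\label{eq:U}
\vol(H\cap U)\le2^{O(r)}\prod_j\vol(X_j).
\end{equation}
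Put $Z_j^+=Z_j+\sum_le_l\,32\OO$.

\begin{lemma}\label{lem:orbit}
Let $A$ be an open subgroup of $H\cap G_j$. Let $\Phi$ be the $\Z_2$-module generated by the $W'$-components of $Ae_j$ and by $\sum_{l\ge j}f_l\,32\OO$. Then
\[
\nu_j(Ae_j)\le O(1)\,\vol(\Phi)\vol(Z_j^+).
\]
\end{lemma}

\begin{proof}
Let $x\in X_j$ come from $y\in H\cap U^j$. Then $y=E(x,e_j)y_0$ with $y_0\in U^{j-1}$, and $y_0$ commutes with $G_j$. For $g,g'\in A$ it follows that
\[
E(x,ge_j)\,E(x,g'e_j)^{-1}=(gyg^{-1})(g'yg'^{-1})^{-1}\in H .
\]
Therefore, if $w,w'\in Ae_j$ satisfy $w-w'\in W$ and $h(w,w')=0$, then $w-w'\in Z_j$.

Write $w=\xi+\phi$ with $\xi\in W$ and $\phi\in W'$, and put $t=h(\xi,\phi)$. The cone is given by $t+\eps\bar t=0$, which is a system of $\kappa$ linear equations in $t$, with $\kappa=1$ if $\delta=1$ and $\kappa=3$ if $\delta=4$. Two points of the cone with the same $(\phi,t)$ are orthogonal, and their difference is in $W$. So each fibre of $w\mapsto(\phi,t)$ meets $Ae_j$ within one coset of $Z_j$.

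Up to a bounded factor, $\nu_j$ is $|\phi|^{-\delta}d\phi\,dt$ times the standard measure on the fibre. Here $|\phi|$ is the maximum norm, with $|2|=1/2$. Counting residue classes modulo $32$, we see that the part of the orbit in one fibre has measure $O(1)\vol(Z_j^+)$. On the orbit $|t|=O(|\phi|)$, so
\[
\nu_j(Ae_j)\le O(1)\vol(Z_j^+)\int_\Phi|\phi|^{-\kappa}\,d\phi .
\]
The integral is $O(1)\vol(\Phi)$, because $\Phi$ contains all integral vectors divisible by $32$ and has rank greater than $\kappa$. The only exception to the rank condition is $\delta=1$, $j=m$. In that case the orbit lies in $e_m+Z_m$, and the bound is immediate.
\end{proof}

\subsection{}
The next lemma is where the absence of involutions is used.

\begin{lemma}\label{lem:key}
Let $j\in I_J$. There is a set $F_j$ of at most $48k_0$ vectors with the following property. For all but at most $24k_0$ of the indices $a<J$, there is a $\Z_2$-module $\Lambda\subset\OO$ with $4\OO\subset\Lambda$ and $2\OO\not\subset\Lambda$ such that $h(gz,x)\in\Lambda$ whenever
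\[
x\in X_j\cap(B_1+\dots+B_a),\qquad z\in Z_j\cap F_j^\perp,\qquad g\in H_a\cap\Fix(F_j).
\]
\end{lemma}

\begin{proof}
Start with $F=\emptyset$ and $\Lambda=4\OO$, and visit $a=J-1,J-2,\dots,1$ in turn. At step $a$, look for $x,z,g$ as in the statement, for the current $F$, with $h(gz,x)\notin\Lambda$. If there are none, go on to the next step. Otherwise call the step successful, add $x$ and $u=gz$ to $F$, and enlarge $\Lambda$ by $h(u,x)$. If now $\Lambda\supset2\OO$, declare a \emph{run} complete and reset $\Lambda$ to $4\OO$.

A run has at most $8$ successful steps, since $[\OO:4\OO]\le2^8$. Enlarging $F$ preserves the failure of earlier steps. It therefore suffices to show that $3k_0$ runs cannot be completed.

Let $x_t,z_t,g_t,u_t$ be the data of the successful steps. For $t'\ne t$, the element $g_t$ fixes $x_{t'}$. This holds for an earlier step because $x_{t'}\in F$, and for a later one because $g_t\in H_a$. Hence
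\[
E(x_{t'},u_t)=g_tE(x_{t'},z_t)g_t^{-1}\in H,\qquad h(u_t,x_{t'})=0\qquad(t'\ne t).
\]
The $u_t$ are isotropic. They are mutually orthogonal, since $g_t$ fixes the earlier $u_{t'}$ and $z_t$ is orthogonal to them.

By Nakayama's lemma, the $\Z_2$-span of the values $h(u_t,x_t)$ in a complete run contains $2\OO$. So for the $b$-th run we can write $2=\sum n_th(u_t,x_t)$ with $n_t\in\Z_2$. Put $\mathbf x_b=\sum x_tn_t$ and $\mathbf u_b=\sum u_t$, summing over that run. The $\mathbf x_b$ span a totally isotropic space, and so do the $\mathbf u_b$. Moreover
\[
h(\mathbf u_b,\mathbf x_b)=2,\qquad h(\mathbf u_b,\mathbf x_c)=0\ \text{ and }\ E(\mathbf x_c,\mathbf u_b)\in H\quad(b\ne c).
\]

Take three runs. On the span of $\mathbf x_1,\mathbf x_2,\mathbf x_3$, the six elements $E(\mathbf x_c,\mathbf u_b)$ act as the elementary matrices with off-diagonal entry $2$. They act dually on the span of $\mathbf u_1,\mathbf u_2,\mathbf u_3$, and trivially on the orthogonal complement of the six vectors. The group generated by these matrices contains
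\[
\begin{pmatrix}1&2&-2\\2&1&-2\\2&2&-3\end{pmatrix}.
\]
Indeed, the row operations $R_2-2R_1$, $R_3-2R_1$, $R_2-2R_3$, $R_3+2R_2$, $R_1-2R_2$, $R_1+2R_3$ reduce it to the identity. This matrix is an involution with eigenvalues $1,-1,-1$. So $H$ contains an involution whose support is a hyperbolic subspace of dimension $4$ in the span of the six vectors. From $3k_0$ runs we would get $k_0$ such involutions with orthogonal supports, a contradiction.
\end{proof}

\subsection{}
It remains to count. For a $\Z_2$-lattice $Y\subset\Delta$ put $c(Y)=-\delta^{-1}\log_2\vol(Y)$, so that $c(y\OO)=v(y)$. For a lattice $Y$ in $W$, let $Y(l)$ be the set of $e_l$-coordinates of $Y\cap W_l$. For a lattice $Y$ in $W'$, let $Y(l)$ be the set of $f_l$-coordinates of $Y\cap W_{l-1}^\perp$. In both cases $\vol(Y)=\prod_l\vol(Y(l))$. Put
\[
\alpha_{ij}=c(X_j(i)+32\OO)\quad(i<j),\qquad\beta_{jl}=c(Z_j^+(l)).
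\]
For each $J$ with $2\le J\le R-1$, choose $j=j_J\in I_J$ minimizing
\[
S_j=\sum_{a<J}\ \sum_{i\in I_a}\alpha_{ij}\ +\sum_{R-J<b<R}\ \sum_{l\in I_b}\beta_{jl}.
\]
Let $F$ be the union of the sets $F_{j_J}$ of Lemma~\ref{lem:key}, and put
\[
H_a^*=H_a\cap\big(H_a\cap\Fix(F)\big)\cP_2 .
\]
By Lemma~\ref{lem:stable}, $[H_a:H_a^*]\le2^{r^2/R^2}$. The conclusion of Lemma~\ref{lem:key} holds for all $g\in H_a^*$, since $h(gz,x)$ modulo $4\OO$ depends only on $g$ modulo $\cP_2$.

For $i\in I_a$, let $\Phi_i$ be the module of Lemma~\ref{lem:orbit} for $A=H_a^*\cap G_i$. Put $\gamma_{il}=c(\Phi_i(l))$ for $l\ge i$. All the numbers $\alpha,\beta,\gamma$ lie in $[-2,5]$. Replacing $H_a$ by $H_a^*$ divides the product of the orbit measures over $i\in I_a$ by at most $[H_a:H_a^*]$. So \eqref{eq:U} and Lemma~\ref{lem:orbit} give
\begin{equation}\label{eq:sum}
\log_2\mu'(H)\le-\delta\Big(\sum_{i<j}\alpha_{ij}+\sum_{j,l}\beta_{jl}+\sum_{i\le l}\gamma_{il}\Big)+\frac{r^2}R+O(r).
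\end{equation}

Fix $J$ and $j=j_J$. Let $Z^*=(Z_j\cap F^\perp)+\sum_l e_l\,32\OO$ and $\beta^*_{jl}=c(Z^*(l))$. Then $Z^*$ has index $O_R(1)$ in $Z_j^+$, so $\beta^*_{jl}\ge\beta_{jl}$ and $\sum_l(\beta^*_{jl}-\beta_{jl})=O_R(1)$. We claim that if $a<J$ is not one of the exceptions in Lemma~\ref{lem:key}, then
\begin{equation}\label{eq:triangle}
\alpha_{ij}+\beta^*_{jl}+\gamma_{il}\ge d\qquad(i\in I_a,\ l\ge i).
\end{equation}

To see this, let $x\in X_j\cap W_i$ have $e_i$-coordinate $x_i$, let $z\in Z_j\cap F^\perp$, and let $g\in H_a^*\cap G_i$. Let $\phi$ be the $W'$-component of $ge_i$. Then
\[
h(z,\phi)\,x_i=h(z,gx)=h(g^{-1}z,x)\in\Lambda .
\]
The coordinates of $z$, $\phi$ and $x$ have valuations at least $-1$, $0$ and $-2$. So this relation survives changing any of them by elements of $32\OO$, and it extends by linearity to $z\in Z^*$ and $\phi\in\Phi_i$. Taking $z\in W_l$ and $\phi\in W_{l-1}^\perp$ gives
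\[
\overline{Z^*(l)}\cdot\Phi_i(l)\cdot\big(X_j(i)+32\OO\big)\subset\Lambda .
\]

Let $\mathrm{Tr}$ be the reduced trace. The dual of $\OO$ under $\mathrm{Tr}$ consists of the elements of valuation at least $\tau$, where $\tau=0$ if $\delta=1$ and $\tau=-1/2$ if $\delta=4$. Since $2\OO\not\subset\Lambda$, there is $\lambda\in\Delta$ with $\mathrm{Tr}(\lambda\Lambda)\subset\Z_2$ and $v(2\lambda)<\tau$. The last inequality means that $v(\lambda)\le\tau-d$. Choose $y\in Z^*(l)$ of least valuation, so that $v(y)\le\beta^*_{jl}$. The lattices $\lambda\bar y\,\Phi_i(l)$ and $X_j(i)+32\OO$ pair integrally under $\mathrm{Tr}$. Hence $v(\lambda)+v(y)+\gamma_{il}+\alpha_{ij}\ge\tau$, which proves \eqref{eq:triangle}.

Now sum \eqref{eq:triangle} over the band
\[
\mathcal B_J=\bigcup_{a<J}I_a\times I_{a+R-J}.
\]
The terms $\alpha_{ij}+\beta_{jl}$ add up to $sS_j$, and $sS_j\le\sum_{j'\in I_J}S_{j'}$ by the choice of $j$. The exceptional indices $a$ contribute $O(s^2)$. Thus
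\[
\sum_{j'\in I_J}S_{j'}+\sum_{(i,l)\in\mathcal B_J}\gamma_{il}\ge d\,|\mathcal B_J|-O(s^2)-O_R(s).
\]
The bands are disjoint, and they cover the products $I_a\times I_b$ with $a<b<R$. So their total size is $m^2/2-O(m^2/R)$.

Summing over $J$, we use each term of \eqref{eq:sum} at most once. The unused terms are of two kinds. There are the $\beta_{jl}$ with $(j,l)\in I_J\times I_b$ and $J+b\le R$. Their sum is nonnegative, because this set of pairs is symmetric and $\beta_{jl}\ge\rho_j-\rho_l$. The others lie in $O(R)$ products of intervals and contribute $O(m^2/R)$. So the sum in parentheses in \eqref{eq:sum} is at least $dm^2/2-O(m^2/R)-O_R(r)$. This proves \eqref{eq:goal}, and with it Proposition~\ref{prop:two}. \qed

\section{Proof of Theorem \ref{thm} for congruence manifolds}\label{sec:c}

\subsection{}
By case (a) we may assume that $N$ is rational quaternionic. We use the notation of Section~\ref{sec:K}, so that $\widetilde\Gamma=\Lambda_K$. Write $V_p$ for the local space of Section~\ref{sec:rich}.

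\begin{lemma}\label{lem:glue}
If $r$ is large, there is a prime $q$ such that the image of $K_q$ in $\SO(V_q)$ is not rich.
\end{lemma}

\begin{proof}
Let $W,W'\subset V_p$ be totally isotropic subspaces of even dimension in duality. The embedding $\SL(W)\to\SO(V_p)$ lifts uniquely to $\GG(\Q_p)$. Call the image of $-1$ a \emph{standard element}, of size equal to the size of $W\oplus W'$. By Witt's theorem, the pairs $(W,W')$ of size $2s_0$ form one orbit under $\SO(V_p)$. The stabilizer of a pair contains $\GL(W)$, on which the spinor norm is surjective. So the standard elements of size $2s_0$ form a single conjugacy class in $\GG(\Q_p)$.

Suppose that every $K_p$ has rich image. Then $K_p$ contains three elements with orthogonal supports, each equal to a standard element of size $s_0$ times a sign. Two of the signs agree. The product of these two elements is a standard element $\sigma_p\in K_p$ of size $2s_0$.

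Next we construct a global element. Skew-Hermitian forms of rank at least $3$ satisfy the Hasse principle for isotropy, and those of rank at least $4$ are isotropic at all finite places \cite[Chapter~10]{Sch}. Fix a form $\langle a\rangle$ of rank one over $D$ that is positive definite at infinity. Applying these facts repeatedly, we find that the form defining $\GG$ contains an orthogonal sum $Y_1\perp Y_2$, where each $Y_i$ is a sum of $s_0/2$ copies of $\langle a\rangle$. The space $Y_1$ is hyperbolic at every prime. It has trivial discriminant and size divisible by $4$, so the centre of $\Spin(Y_1)$ is rational. Hence $-1\in\SO(Y_1)$ has a lift $\gamma_1\in\GG(\Q)$. Let $\gamma_2$ be the corresponding element for $Y_2$ under an isometry $Y_1\cong Y_2$. At each prime, $\gamma_1$ and $\gamma_2$ are standard elements times the same sign. So $\gamma=\gamma_1\gamma_2$ is standard of size $2s_0$ at every prime.

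For almost all $p$ we have $\gamma\in K_p$, and there we may take $\sigma_p=\gamma$. Then $\sigma=(\sigma_p)$ lies in $K$, and $\sigma=g\gamma g^{-1}$ for some $g\in\GG(\A)$. By strong approximation, $g=g_1g_2$ with $g_1\in K$ and $g_2\in\GG(\Q)$. Therefore
\[
g_2\gamma g_2^{-1}=g_1^{-1}\sigma g_1\in\Lambda_K=\widetilde\Gamma .
\]
This element is noncentral and of finite order, so $\Gamma$ has torsion, a contradiction.
\end{proof}

\subsection{}
Let $q$ be given by Lemma~\ref{lem:glue}. Bound $\mu_q(K_q)$ by Proposition~\ref{prop:odd} or~\ref{prop:two}, and insert the bound in the second inequality of Lemma~\ref{lem:lower}. Since $\dd$ has at least two prime factors, we obtain $\vol(N)\ge\Omega_n\,\theta^{(1-o(1))r^2}$, uniformly in $N$, where
\[
\theta=\begin{cases}
3\sqrt2=4.242\ldots&\text{if $q$ is odd},\\
2\sqrt{15}=7.745\ldots&\text{if }q=2\nmid\dd,\\
2^{5/4}\sqrt3=4.119\ldots&\text{if }q=2\mid\dd.
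\end{cases}
\]
By Proposition~\ref{prop:M}, $\vol(M^n)\le\Omega_n4^{r^2+O(r)}$. Finally, $r^2>n^2/4$ and $(4.119/4)^{1/4}>1.007$. Hence $\vol(N)>1.007^{n^2}\vol(M^n)$ for all large $n$. The same inequality holds in cases (a) and (b) by Section~\ref{sec:ab}. The proof of Theorem~\ref{thm} is complete. \qed

\end{document}
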